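# A Dichotomy for Declarative Linearizability Proofs of Finite Readable Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Declarative proofs establish linearizability from axioms on execution histories, without naming linearization points. Such axioms have been found one data structure at a time, and it has been unclear how far the approach can reach. We determine its reach for all finite-state types that have a read operation and whose states are reachable from one another. Call a type *choice-free* if no state enables two different updates. For a choice-free type, one axiom characterizes linearizability. Testing a history is then in NL, and verifying a finite-state library with unboundedly many threads is decidable and Ackermann-complete. For every other type, testing is NP-complete and verification is undecidable, so no effective proof method is complete. The hard types include the read/write register holding a single bit, for which verification is undecidable even for wait-free libraries.

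## 1 Introduction

A history of a concurrent object is *linearizable* [14] if its operations can be arranged in a legal sequence that respects their order in real time. To prove an implementation correct, one must show that such a sequence exists for each of its histories.

The *declarative* approach of Henzinger et al. [13] replaces the construction of this sequence by axioms that imply its existence. It has been applied to queues [13], stacks [7] and snapshots [19]. Domínguez and Nanevski [8] made it systematic by deriving axioms on *visibility* and *separability* relations from a sequential specification. They used these axioms to verify the timestamped stack, and left open how widely the approach applies.

Behind that question are two algorithmic problems. Axioms that are exact and easy to check on a history give an efficient way of *testing* it. Axioms whose violations can be recognized by a suitable automaton give a way of *verifying* a library. Both problems are hard in general [4, 9], and both are solvable for particular types, usually under the assumption of data independence [1, 5, 15]. To our knowledge, no criterion was known that separates the easy types from the hard ones in any general class.

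This paper gives such a criterion for finite, readable, strongly connected types. It can be checked by inspecting the transition table, and it is the same for both problems. The contributions are as follows. (1) If no state enables two different updates, then one *chain axiom* is equivalent to linearizability. It makes testing efficient and verification decidable, with no assumption of data independence. (2) In all other cases, histories can simulate Boolean circuits and counter machines, so testing is NP-complete and verification is undecidable. (3) Both hardness results hold for a register of one bit. The earlier proofs used an unbounded number of values [9] or a specification designed for the reduction [4].

## 2 Data Types and their Choices

**Types.** A *type* $T$ has a finite set $Q$ of at least two states, an initial state $q_0$, and finitely many *labels*. A label pairs a method, including its argument, with a response. It denotes a partial function on $Q$ with nonempty domain. A label is an *observer* if it is the identity on its domain, and an *update* otherwise.

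The graph $G$ has an edge $p\to q$ when $p\ne q$ and some update maps $p$ to $q$. Such an update *labels* the edge. We assume throughout that:

- $G$ is strongly connected;
- $T$ is *readable* [21]: it has a method *read* that returns the state. Its label $r_q$ is the observer with domain $\{q\}$.

The type is *total* if, at every state, every method has some label that is defined.

**Definition 2.1.** A type is *choice-free* if any two updates that are defined at a common state denote the same partial function.

**Histories.** A *history* is a finite set of *events*. Each has a label and a *window*, which is a nonempty bounded open interval of time. We write $e\sqsubset f$ if the window of $e$ ends no later than that of $f$ begins.

A *schedule* gives the events distinct times within their windows so that the labels, applied in this order from $q_0$, are all defined. Schedules induce exactly the legal linear extensions of $\sqsubset$. A history is *linearizable* if it has a schedule. The problem $\mathrm{Test}(T)$ asks whether a given history is linearizable.

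**Libraries.** As in [4], a *library* has finitely many shared states and finitely many local states. A call creates a thread in a local state determined by its method. An internal step changes the shared state and the state of one thread, atomically, according to a finite relation. A thread in a final state may return the response recorded there. Clients may make any number of calls at any time.

An execution is *complete* if every call has returned. The problem $\mathrm{Verify}(T)$ asks whether all complete executions of a given library have linearizable histories. A library is *completable* if each of its executions extends to a complete one. For such libraries this is the usual correctness condition, since linearizability is closed under prefixes.

**Theorem 2.2 (Dichotomy).**

1. *If $T$ is choice-free, then linearizability is equivalent to the chain axiom of Section 3, $\mathrm{Test}(T)$ is in NL, and $\mathrm{Verify}(T)$ is decidable and Ackermann-complete.*
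2. *Otherwise, $\mathrm{Test}(T)$ is NP-complete and $\mathrm{Verify}(T)$ is undecidable, in fact $\Pi^0_1$-complete.*

*The lower bounds for $\mathrm{Verify}(T)$ hold for completable libraries. If $T$ is total, they hold for wait-free libraries in which each call takes three internal steps.*

The following table places some standard types, each equipped with *read*.

| Choice-free | With choice |
|---|---|
| Bit whose write returns the old value | Bit whose write returns nothing |
| Compare-and-swap on two values | Compare-and-swap on three or more values |
| One key of a set, where insert and delete report success | The same, where insert returns nothing |
| Mutex | Test-and-set with a reset that returns nothing |
| Fetch-and-increment modulo $m$ | Bounded up/down counter with three or more values |

The second part of the theorem limits what axioms can achieve.

**Corollary 2.3.** *Suppose that $T$ is not choice-free.*

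1. *No sound proof system with decidable proof checking proves every linearizable library correct.*
2. *Unless $\mathrm P=\mathrm{NP}$, linearizability is not equivalent to polynomial-time checkable axioms over relations computed from the history in polynomial time. In particular, no exact first-order axiomatization has visibility and separability relations definable from the history in least fixed-point logic.*

*Proof.* Such a proof system would make $\mathrm{Verify}(T)$ recursively enumerable. Such axioms would put $\mathrm{Test}(T)$ in P. ∎

## 3 Axiomatizing Choice-Free Types

Let $T$ be choice-free. No update fixes a state, because a different update leaves that state. Each state has exactly one outgoing edge, so $G$ is a cycle. Identify $Q$ with $\mathbb Z_m$ and $q_0$ with $0$.

Group the updates into *classes* of equal partial functions. The domains of the classes partition $\mathbb Z_m$. Thus every legal sequence makes the same *steps*: step $j\geq1$ leads from $j-1$ to $j$ modulo $m$, and has the class whose domain contains $j-1$.

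A *batch* $B$ is either one observer event or a nonempty set of update events of one class. For $n\in\mathbb N$, let $n\cdot B$ be the least $n'\ge n$ such that:

- if $B$ is an observer, then $n' \bmod m$ is in its domain;
- if $B$ has class $c$, then steps $n+1,\dots,n'$ include $|B|$ steps of class $c$.

This operation is monotone in $n$. A *chain* is a sequence $B_1,\dots,B_k$ of batches with $e\sqsubset f$ for all $e\in B_i$ and $f\in B_{i+1}$. Its *cost* is $0\cdot B_1\cdots B_k$, evaluated from the left.

> **Chain axiom.** The cost of every chain is at most the number of update events in the history.

For example, take one key of a set, initially absent. Suppose that a read finds it present, a later read finds it absent, and two successful inserts begin after that. The successive costs are $1$, $2$ and $5$, so the history must contain at least five updates.

**Theorem 3.1.** *A history of a choice-free type is linearizable if and only if it satisfies the chain axiom.*

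The proof postpones each step until some chain forces it. Hall's theorem then assigns the update events to the steps.

**Theorem 3.2.** *For a choice-free type, $\mathrm{Test}(T)$ is in NL and $\mathrm{Verify}(T)$ is decidable in Ackermannian time.*

Both theorems are proved in Appendix A, without using readability. The matching lower bound for verification is in Appendix C.

## 4 Signals for Types with Choice

Now let $T$ not be choice-free. One of the following cases holds.

- **(I)** $G$ is not a cycle.
- **(II)** $G$ is a cycle, and some update $b$ fixes a state.
- **(III)** $G$ is a cycle and no update fixes a state. There are updates $a,b$ such that one edge is labeled by both, and another by $b$ but not by $a$.

The cases are exhaustive because, on a cycle, an update without fixed points is determined by its domain.

Give the updates distinct ranks, with $b$ lowest in case (II) and $a$ lowest in case (III). The *color* of an edge is the lowest update that labels it. At least two colors occur:

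- in (I), two edges with the same source have different colors;
- in (II), $b$ colors some edge, but not the edge leaving its fixed point;
- in (III), the two named edges have different colors.

### 4.1 Key Abstractions and Invariants

**Cells.** Our histories follow a walk in $G$ from $q_0$. Time is divided into consecutive intervals, alternately *pins* and *cells*. Each state $q$ of the walk has a pin, which is the window of an event $r_q$. Each edge has a cell between the pins of its endpoints. The midpoint of a cell is its *cut*. Since windows are open, we may assume that no event is scheduled exactly at a cut.

In a schedule, the *region* of a cell is the interval between the times of its two pins. It includes the cell and contains at least one update. An *ordinary* cell comes with an event whose window is the cell and whose label is the color of its edge.

**Sites.** A *site* is a cell that lacks this event and must be served from elsewhere. Two gates below need slightly more general sites. In general, a site has a color, an *extent* consisting of consecutive cells, and a cut inside its extent. In each schedule it also has a region, contained in the interval between the pins that bound its extent.

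A *block* is a run of cells, with some sites and with *own* events whose windows lie within the run. A *layout* is a concatenation of blocks and ordinary cells, together with *external* update events. We require that the labels of the external events, as a multiset, equal the colors of the sites. Every block will have the following property.

> **(D)** In every schedule, the regions of its sites are disjoint, and each contains an external event. If a region contains only one, that event ranks at least as high as the color of the site.

Property (D) is immediate for a one-cell site whose region no own update can reach. A lone external event there must label the edge.

**Lemma 4.1 (Sites are served exactly).** *In every schedule of a layout, each site's region contains exactly one external event, labeled by the site's color. No external event is scheduled elsewhere.*

*Proof.* There are as many external events as sites, so (D) gives one event per site. Each event ranks at least as high as the color of its site. The two sums of ranks are equal, so equality holds at every site. ∎

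The *value* of a site is $1$ if its external event is *early*, meaning before the cut, and $0$ if it is *late*.

**Wires.** Sites can be designated as *inputs* or *outputs*. A *wire* joins an output $s$ to a later input $s'$ of the same color $\ell$. It consists of two external events labeled $\ell$:

- the *inner* event runs from the cut of $s$ to the cut of $s'$;
- the *outer* event runs from the beginning of $s$ to the end of $s'$.

These events can serve the two sites with any common value. For value $1$, the outer event serves $s$ and the inner event serves $s'$. For value $0$, they exchange roles.

Consider the cells strictly between $s$ and $s'$. The wire is *balanced* if the number of sites of color $\ell$ in these cells equals the number of external $\ell$-events that both begin and end in them.

**Lemma 4.2 (Wires carry signals).** *In every schedule, if a balanced wire has value $1$ at its source, then it has value $1$ at its destination.*

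*Proof.* By Lemma 4.1, the $\ell$-events between $s$ and $s'$ occupy all the $\ell$-sites between them. The two events of the wire therefore serve $s$ and $s'$. The inner event can only be late at $s$ or early at $s'$. ∎

### 4.2 Gates

A block *enforces* a condition if the values of its sites satisfy it in every schedule. It *admits* a valuation if its events can be scheduled with those values, given one external event of the right color inside each extent.

**Lemma 4.3.** *The following blocks exist and satisfy (D).*

| Gate | Inputs | Outputs | Enforces | Admits |
|---|---|---|---|---|
| Zero | $x$ | | $x=0$ | $x=0$ |
| One | | $y$ | $y=1$ | $y=1$ |
| Junction | $x$ | $y$ | $x\le y$ | $x=y$ |
| Copy | $x$ | $y,z$ | $x\le y\wedge z$ | $x=y=z$ |
| And | $x,y$ | $z$ | $x\wedge y\le z$ | $z=x\wedge y$ |
| Or | $x$ | $y,z$ | $x\le y\vee z$ | $x=y\vee z$ |

*Zero exists in every color. A Junction exists for any consecutive edges $p\to q\to q'$ of different colors; its input has the color of the second edge and its output that of the first. In the other gates, inputs precede outputs.*

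The proof is in Appendix B. Only And and Or use the case distinction (I)–(III).

To compose gates, keep one stack of *signals* for each color. An output site is pushed onto the stack of its color. An input site pops that stack and is wired to the popped site. Ordinary cells lead from each block to the start state of the next. Wires of equal color are then nested. If they are the only external events, they are all balanced.

Conversely, suppose that values are chosen so that every block admits its values and the two ends of every wire agree. The schedules of the blocks then combine into a schedule of the layout.

The top signal of any stack can be moved to any other stack. Indeed, take a closed walk through all edges of $G$ and read it backwards. Its changes of color supply Junctions leading from any color to any other.

We can also route two signals $u,v$ to any two prescribed stacks, possibly equal, in some order. Here both signals are topmost, except that $v$ may lie directly above $u$. If $u$ is already on one target stack, move $v$ to the other. Otherwise move $v$ first and then $u$. The resulting order is immaterial, because each gate is symmetric in its paired inputs or outputs.

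For the rest of this section, fix two distinct colors $A_1,A_2$.

### 4.3 Case: Testing

**Theorem 4.4.** *If $T$ is not choice-free, then $\mathrm{Test}(T)$ is NP-complete.*

*Proof.* A linearization is a certificate, so the problem is in NP.

For hardness we use planar monotone 3-SAT, which is NP-complete [3]. Its variables $v_1,\dots,v_n$ lie on a line. Each clause has at most three literals, all positive or all negative. The input includes a crossing-free drawing with the positive clauses above the line and the negative clauses below. By eliminating pure and unused variables, assume that each variable occurs with both signs.

Maintain a row of signals, with its left part on stack $A_1$ and its right part on stack $A_2$, so that the two tops are adjacent. Moves shift the boundary between the parts. Any gate can therefore be applied to adjacent signals anywhere in the row.

Apply One followed by Or in the middle of the row, $n$ times. This produces
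$$t_1,\dots,t_n,f_n,\dots,f_1,$$
with $t_i\vee f_i$ enforced. Copy $f_i$ into one signal for each positive occurrence of $v_i$. Copy $t_i$ into one signal for each negative occurrence.

By the drawing, the clauses form a noncrossing partition of the row. Some clause therefore occupies consecutive positions. Combine its signals with And, and send the result to Zero. Repeat until the row is empty. The layout has polynomial size.

Given a satisfying assignment, let $t_i=v_i$ and $f_i=\neg v_i$, and evaluate the Copy and And gates. Every Zero receives $0$, so the layout has a schedule.

Given a schedule, let $v_i$ be true exactly when $t_i=1$. If $v_i$ is false, then $f_i=1$. A falsified clause would thus have value $1$ on all its signals. By Lemmas 4.2 and 4.3, that value would reach a Zero, which is impossible. ∎

### 4.4 Case: Verification

Take a two-counter machine that starts with both counters zero and can halt only with both zero. Halting is undecidable for such machines [18].

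A *weak run* may take the zero branch of a test even when the counter is positive. It still decrements only positive counters. We regard halting as a final zero test of both counters. A weak run is *honest* if all these zero tests are correct.

We assign a layout to each weak run that reaches the halting instruction. It is assembled from the following fixed pieces. They are padded with ordinary cells so that consecutive pieces meet at $q_0$.

- **Start.** Apply One and Or. Route one output to stack $A_1$ and the other to $A_2$.
- **Increment counter $j$.** Add a site of color $A_j$. Start an external *counter event*, labeled $A_j$, at the beginning of its cell.
- **Decrement counter $j$.** Add an ordinary closed walk. End one pending counter event of counter $j$ in its first cell.
- **Zero branch of counter $j$.** Move the signal on $A_j$ to the other stack and back.
- **Halt.** Apply Zero to the signal on $A_2$, and then to the signal on $A_1$. The layout ends with this last block.

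Counter events still pending at Halt end after the last pin.

As built in Appendix B, the last Zero consists of a site $p\to q$ and an event $r_p$ that starts at its cut. We extend this event, the *final read*, beyond the last pin. The block still enforces $0$, since by Lemma 4.1 the state remains $q$ after that pin.

Between pieces, exactly one wire of color $A_j$ is open. Call it a *main wire* of counter $j$. It is closed by the next zero test of that counter.

**Lemma 4.5.** *The layout of a weak run is linearizable if and only if the run is dishonest. In that case it has a schedule ending in state $q$.*

*Proof.* Suppose that the run is honest. Each counter event of counter $j$ then begins and ends within a single main wire of that counter. It contributes one site and one event there, so the main wires are balanced. The other wires span no increments and are balanced by nesting. One output of Or has value $1$, and this value reaches a Zero. Hence there is no schedule.

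Suppose that the run is dishonest. Consider its first incorrect zero test, say of counter $j$. It closes a main wire from $s$ to $s'$ while some counter event $\kappa$ of counter $j$ is pending. Earlier tests were correct, so the site of $\kappa$ lies between $s$ and $s'$. The window of $\kappa$ covers $s'$.

Give signal $j$ the value $1$ up to $s$ and the value $0$ from $s'$ onwards. Give the other signal the value $0$ throughout. Schedule three events as follows:

- the outer event of this main wire serves $s$, early;
- its inner event serves the site of $\kappa$;
- $\kappa$ serves $s'$, late.

Every other counter event serves its own site. All other wires have equal values at their ends, and all blocks admit their values. This gives the required schedule. ∎

**Theorem 4.6.** *If $T$ is not choice-free, then $\mathrm{Verify}(T)$ is $\Pi^0_1$-complete.*

The library in the proof executes every call atomically, while a finite controller watches for the layout of a weak run. If it sees one, it gives a false answer to the final read. By Lemma 4.5, that answer violates linearizability only if the run is honest. Appendix C gives the construction and completes the proof of Theorem 2.2.

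## 5 Discussion, Related and Future Work

**Visibility and separability.** Domínguez and Nanevski [8] define their relations using the internal steps of an implementation. Such proofs can succeed for particular algorithms of any type. The dichotomy shows when this additional information is needed. For a choice-free type, the history alone determines an efficiently computable linearization. For a type with choice, Corollary 2.3 rules this out unless $\mathrm P=\mathrm{NP}$, and rules out a complete proof system unconditionally. Their own examples fall on both sides. The simple lock is choice-free, whereas multi-word compare-and-swap on two bits, with an atomic read of both, is not.

**Related results on testing.** Gibbons and Korach [9] proved NP-completeness for registers with unboundedly many values. They also gave polynomial algorithms when the writer of each read is known or the number of processes is fixed. These restrictions have since yielded algorithms for other types [1, 15, 16]. Theorem 4.4 shows that bounding the number of values does not help.

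For sets, Abdulla et al. [1] give a linear-time test by counting and greedy scheduling. That is the closest predecessor of Theorem 3.1. Amarilli and Paperman [2] study the related problem of sorting an arbitrary labeled partial order into a fixed regular language. Our hard instances must be interval orders. The view of a wire as a resource claimed by one of its ends is familiar from constraint logic [12].

**Related results on verification.** For a bounded number of threads and a regular specification, verification is EXPSPACE-complete [11]. Bouajjani et al. [4] proved undecidability for unboundedly many threads. We take from them the idea of representing counters by pending calls, so that incorrect simulations become linearizable. They tailor the specification to this purpose, whereas Section 4 obtains the effect from every type with choice.

The same authors proved decidability for data-independent implementations of several types, including registers [5]. Theorem 4.6 shows that data independence cannot be dropped for registers. Theorem 3.2 shows that it is unnecessary for locks. It is also unnecessary for sets over finitely many keys whose updates report success: by locality [14], each key can be verified separately, treating calls on other keys as observers.

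**Beyond readable types.** The dichotomy does not cover unreadable types, types with irreversible transitions, or infinite types such as the unbounded stack. Our decision procedure also concerns complete executions, and so does not detect violations that occur only in executions that cannot be completed. Extending the classification in these directions remains open.

## A Proofs for Choice-Free Types

### A.1 Proof of Theorem 3.1

Let $N$ be the number of update events, and let $N_c$ be the number of class $c$.

**Necessity.** Fix a schedule and a chain. Let $n_i$ count the updates scheduled up to and including the last event of $B_i$, with $n_0=0$. All of $B_i$ follows all of $B_{i-1}$, so $n_i\ge n_{i-1}\cdot B_i$. By monotonicity, the cost is at most $n_k\le N$.

**Sufficiency.** Let $t_0<\dots<t_L$ be the endpoints of the windows. For an endpoint $t$, let $n(t)$ be the greatest cost of a chain whose events all end by $t$. The empty chain has cost $0$. Thus $n$ is nondecreasing and $n(t_0)=0$. The axiom gives $n(t_L)\le N$.

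Suppose that all windows of a batch $B$ lie within $(s,t)$, where $s,t$ are endpoints. Appending $B$ to an optimal chain for $s$ gives
$$n(t)\ge n(s)\cdot B. \tag{1}$$

Apply (1) to $(t_0,t_L)$ and all events of class $c$. Steps $1,\dots,n(t_L)$ then include at least $N_c$ steps of class $c$. Summing over the classes shows that $n(t_L)=N$, and that each class has exactly $N_c$ steps.

Place steps $n(t_{i-1})+1,\dots,n(t_i)$ at increasing times inside $(t_{i-1},t_i)$. By (1), any interval between endpoints contains at least as many steps of class $c$ as it contains windows of class $c$.

Now take any set of events of class $c$. The union of their windows is a disjoint union of such intervals, each window lying in one of them. The union therefore contains at least as many steps of class $c$ as the set has members. By Hall's theorem, the events can be matched to steps of their class within their windows. The matching is perfect, since the totals agree.

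Finally, an observer with window $(s,t)$ encounters each of the states $n(s),\dots,n(t)$ modulo $m$. By (1), one of them is in its domain. Schedule the observer there. ∎

### A.2 Proof of Theorem 3.2

**Testing.** Enlarging a batch cannot lower the cost of a chain. We may therefore describe an update batch by a class and two endpoints, taking all events of that class between them. A nondeterministic algorithm guesses a chain from left to right, storing only the last endpoint and the current cost. It accepts when the cost exceeds $N$. This takes logarithmic space, and NL is closed under complement.

**Verification.** A vector addition system with states (VASS) is a finite automaton with nonnegative counters that it can increment and decrement. Reachability of a given configuration is decidable even when one counter may be tested for zero [20], and has an Ackermannian upper bound [10]. We construct such a system to search for a violated chain.

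The control stores the shared state of the library. It also stores the kind of the current batch, which is a class or an observer label, and the cost so far modulo $m$. Counters record how many threads are in each local state, distinguishing marked from unmarked threads. There are three further counters $Z$, $C$ and $U$.

- A call may be marked as belonging to the current batch. An observer batch receives exactly one call. A marked thread must return a label of the current kind.
- $Z$ counts marked threads that have not returned. A new batch may begin only when $Z=0$. This is the only zero test.
- Each marked call adds its contribution to the cost counter $C$. The contribution depends only on the kind of the batch and the previous cost modulo $m$.
- Each return of an update increments $U$.

At some point the system stops simulating the library. It decrements $C$ and $U$ together any number of times, and then decrements $C$ alone at least once. The target configuration has all counters zero.

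The marked calls form a chain, and every chain can be marked in this way. The target is thus reachable exactly when a complete execution has a chain whose cost exceeds its number of updates. Theorem 3.1 completes the proof. ∎

## B Construction of the Gates

A *move* is a change of state. If a cell's region contains exactly one move, we call the cell early or late according to that move. Cells are ordinary unless specified otherwise.

Suppose that one cell leaves a state $q$ and a later cell is the next to enter $q$. To *link* them, add an own event $r_q$ from the first cut to the second. Assume that these cells, and those between them, make one move each. The link can then be scheduled exactly when the first cell is late or the second is early.

### B.1 The Simple Gates

**Zero** is a site $p\to q$ with an own event $r_p$ from its cut to its end. The external event must follow this read, so it is late. **One** instead has an own event $r_q$ from its beginning to its cut.

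A **Junction** is a single cell standing for two edges $p\to q\to q'$. It has an own event $r_q$ whose window is the whole cell. The time of this read divides the region in two. The first part is the region of the output site, and the second is that of the input site. Both sites have the cell as their extent and share its cut. An early input forces an early output. The two moves can also be placed together on either side of the cut.

**Copy** follows a simple cycle of length $k$. Its sites are cells $1$, $k$ and $2k-1$, with each linked to the next. The first is the input. The links enforce $x\le y\le z$ and admit equal values.

These blocks satisfy (D), since no own update reaches the region of a site.

### B.2 And in Case (I)

Let $C$ be a shortest cycle of $G$, of length $m$. It misses some state $p$. Otherwise any edge outside $C$ would yield a shorter cycle.

Write $d$ for distance in $G$. Let $D\ge2$ be the minimum of $d(u,p)+d(p,v)$ over the edges $u\to v$ of $C$. Among the minimizing edges, choose one with $d(u,p)$ least. Then
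$$d(u,p)\le d(v,p). \tag{2}$$
Otherwise the next edge $v\to w$ of $C$ would satisfy
$$d(v,p)+d(p,w)\le(d(u,p)-1)+(d(p,v)+1)=D,$$
with a smaller first term.

The block has four parts.

1. A shortest path from $p$ to $v$, whose first cell is the input $x$.
2. The path along $C$ from $v$ to $u$, whose first cell is the input $y$.
3. The *core*, consisting of cells $K_0,\dots,K_m$ along $C$. Both $K_0$ and $K_m$ stand for $u\to v$.
4. A shortest path from $v$ to $p$, whose last cell is the output $z$.

The core cells have no ordinary events. Instead there are $m+D$ own updates whose window is the whole core. Their labels are the colors of the $m$ edges of $C$ and of the $D$ edges of a fixed *detour*, which is a shortest walk from $u$ through $p$ to $v$.

Add three own reads:

- $r_p$ from the cut of $x$ to the cut of $K_0$;
- $r_v$ from the cut of $y$ to the cut of $K_0$;
- $r_p$ from the cut of $K_0$ to the cut of $z$.

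No own update reaches a site, so (D) holds.

**Enforcement.** Suppose that $x=y=1$ and $z=0$. Outside the core, every cell makes exactly its prescribed move. The first two reads must therefore occur in the region of $K_0$, before its cut. The third must occur in the core, after that cut.

Each core region makes at least one move, and one that visits $p$ makes at least $D$. Only $m+D$ updates are available. Thus $K_0$ makes exactly $D$ moves, and no other core region visits $p$.

The walk in $K_0$ has length $d(u,p)+d(p,v)$. It therefore visits $p$ only once, reaching it by a shortest path. Both reads of $p$ occur during this visit, so the state at the cut is $p$. The read of $v$ is earlier, so $v$ lies on a shortest path from $u$ to $p$. This gives $d(u,p)\ge1+d(v,p)$, contradicting (2).

**Admission.** Take the detour in one of $K_0,K_m$, and let all other core cells make their prescribed moves.

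- For $(x,y,z)=(1,1,1)$, complete the detour in $K_0$ before its cut. The third read is served at $z$.
- For $y=z=0$, take the detour in $K_0$, with state $p$ at the cut. The read of $v$ is served at $y$.
- For $(x,y,z)=(0,1,0)$, make $K_0$ early and take the detour in $K_m$. The first read is served at $x$.

In each case, the remaining two reads are served in the core. ∎

### B.3 And in Case (II)

Number the states along the cycle by $\mathbb Z_m$, with edge $j$ leading from $j$ to $j+1$. Let $M$ be the set of edges labeled by $b$. It is a nonempty proper subset, and all its edges have color $b$. Choose $i,k\in M$ with $i+1\notin M$ and $k-1\notin M$.

The block follows the cycle through these cells, in order:

1. the input $x$ on edge $i+1$, linked to the next cell $K_1$ on edge $i$, and then a run $R_1$ of $m$ ordinary cells;
2. the input $y$ on edge $i+1$, linked to the next cell $K_2$ on edge $i$, and then a run $R_2$ of $m$ ordinary cells;
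3. ordinary cells up to state $k$, a run $R_3$ of $m$ ordinary cells, and a cell $K_3$ on edge $k$;
4. the cells up to the next one on edge $k-1$, which is the output $z$ and is linked from $K_3$.

The cells $K_1,K_2,K_3$ have no ordinary events. Add five own events labeled $b$:

- $e_j$ from the cut of $K_j$ to the end of $R_j$, for $j=1,2$;
- $e_3$ from the beginning of $R_3$ to the cut of $K_3$;
- $g_1,g_2$ spanning the block.

The region of each site must cross its edge, which is outside $M$. Only own events labeled $b$ can reach that region. An external event must therefore cross the edge, proving (D).

**Enforcement.** Each region makes exactly one move. Indeed, a region for an edge in $M$ contains only $b$-updates, so it cannot go around the cycle. Any other region contains only one update different from $b$, so it cannot cross its edge twice.

The $b$-events outnumber the cells on edges of $M$ by two. Exactly two $b$-events are therefore *idle*, meaning that they leave the state unchanged.

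If $K_1$ is early, then $e_1$ and the ordinary $b$-events of $R_1$ outnumber the $b$-moves made during the window of $e_1$. One of these events is idle. The same holds for $e_2$ if $K_2$ is early, and for $e_3$ if $K_3$ is late. The three windows are disjoint, so these conditions cannot all hold.

If $x=y=1$, the links make $K_1$ and $K_2$ early. Hence $K_3$ is early, and its link gives $z=1$.

**Admission.** Suppose that $z=x\wedge y$. Give $K_1,K_2,K_3$ the timing of $x,y,z$, respectively. Then $K_1$ is late, or $K_2$ is late, or $K_3$ is early. Some $e_j$ can therefore serve $K_j$. Let $g_1,g_2$ serve the other two cells. Each remaining $e_j$ idles at a fixed point of $b$, which $R_j$ visits. ∎

### B.4 And in Case (III)

Number the edges as above. Let edge $i$ be labeled by both $a$ and $b$, and let edge $k$ be labeled by $b$ but not by $a$. The block follows the cycle as follows.

1. The input $x$ is on edge $k+1$. It is linked to the next cell $K_1$ on edge $k$.
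2. The cells $K_2,K_3,K_4$ are, successively, the next cells on edges $i,k,i$.
3. The cell $K_3$ is linked to the next cell $K_5$ on edge $k-1$. This is $K_4$ or a later cell.
4. The cell $K_5$ is linked to the next cell on edge $k-2$, which is the output $z$.

The cells $K_1,\dots,K_4$ have no ordinary events. Add three own events labeled $b$. The event $e$ runs from the cut of $K_1$ to the cut of $K_3$. The events $g_1,g_2$ run from the beginning of $K_1$ to the end of $K_4$.

The input $y$ has color $a$ and extends from $K_1$ through $K_4$. Its cut is that of $K_3$, and its region lies between the two pins bounding its extent. This extent has one more cell than it has own updates, so its region needs an external event. Since $a$ has the lowest rank, (D) holds for $y$. It is immediate for $x$ and $z$.

**Enforcement.** By Lemma 4.1, the region of $y$ has exactly as many updates as cells. Each cell thus receives one. The ordinary cells use their own events. The cells $K_1,\dots,K_4$ are served by $e,g_1,g_2$ and the external $a$-event.

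The $a$-event cannot serve $K_1$ or $K_3$. If $y=1$, it must therefore serve $K_2$. Then $e$ serves $K_1$ late or $K_3$ early. If also $x=1$, the first link makes $K_1$ early. Hence $K_3$ is early, and the remaining links give $z=1$.

**Admission.** Suppose that $z=x\wedge y$. Give $K_1$ the timing of $x$, and give $K_3,K_5$ the timing of $z$.

- If $y=0$, the $a$-event serves $K_4$ and $e$ serves $K_2$.
- If $y=1$, the $a$-event serves $K_2$. The event $e$ serves $K_1$ when $x=0$, and $K_3$ when $x=1$.

The events $g_1,g_2$ serve the remaining two cells. ∎

### B.5 The Or Gate

The And constructions use only which updates label which edges and which states they fix. They do not use that labels are functions. They therefore apply to the reverse of $G$, with the same labels, fixed points and colors. The reversed graph falls in the same case (I), (II) or (III).

Construct And there and reverse time. This preserves (D), exchanges inputs with outputs, and complements every value. By De Morgan's law, the resulting block enforces $x\le y\vee z$ and admits $x=y\vee z$. This completes Lemma 4.3. ∎

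## C Lower Bounds for Verification

### C.1 Scripted Libraries

A *scripted library* keeps a state of $T$ and a finite nondeterministic controller in shared memory. Each call takes three internal steps: *enter*, *effect* and *leave*. The effect applies a label of the called method that is defined at the current state, and records its response. It waits if no such label exists.

The controller waits for a sequence of steps called a *script*. It assigns each entering thread one of finitely many roles, so that it can recognize that thread's later steps. Any step other than the expected one switches the controller off permanently. The controller never prevents a step.

The last step of a script is the effect of a read. At this step the library *lies*: it records a prescribed false response, leaves the state of $T$ unchanged, and switches the controller off.

Every scripted library is completable, because new calls can walk through $G$ to enable any waiting effect. If $T$ is total, no effect ever waits. We use three further facts.

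1. A complete execution without a lie is linearizable in the order of its effects.
2. Suppose that a lie occurs. Give the script's events the windows from their enter steps to their leave steps. If these events have a schedule ending in the state held by the library at the lie, then the execution is linearizable.
3. Every script is realized by a complete execution with exactly its events and its order $\sqsubset$, once the threads still present at the lie have left.

For the second fact, all other calls enter after the lie, so they can be appended in the order of their effects. For the third, place each call immediately before its enter step and each return immediately after its leave step.

### C.2 Proof of Theorem 4.6

A violation is a finite execution, so $\mathrm{Verify}(T)$ is in $\Pi^0_1$.

For hardness, fix a two-counter machine. The scripts spell the layouts of Section 4.4. A thread enters at the beginning of its event's window and leaves at its end. At coinciding endpoints, leave steps come first.

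Effects follow a fixed reference schedule. Signal $1$ has value $1$ throughout, signal $2$ has value $0$ throughout, and each counter event serves its own site. This schedules every event except the final read. The script ends with the effect of that read, after the last pin. The library answers $p$ although its state is $q$.

A finite controller suffices. Each piece has a fixed pattern of steps. Apart from counter events, only boundedly many windows are open at once. All pending counter events of counter $j$ share one role. The controller stores the current instruction and its position within the piece, and guesses the branch at each test. A decrement can proceed only if a thread with the required role leaves. The scripts therefore correspond to the weak runs that reach the halting instruction.

If the machine halts, its honest run gives a nonlinearizable complete execution, by Lemma 4.5 and fact 3. If it does not halt, every script comes from a dishonest run. Lemma 4.5 and facts 1 and 2 then show that all complete executions are linearizable. The library is thus linearizable exactly when the machine does not halt. ∎

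### C.3 Ackermann-Hardness for Choice-Free Types

It is Ackermann-hard to decide whether a VASS with unit increments and decrements can pass between two given control states, starting and ending with all counters zero [6, 17].

Let $T$ be choice-free, and fix an update $a$ labeling an edge $p\to q$. A script begins when a thread $W$ enters, intending to perform $a$. It then follows a run of the VASS.

- For an increment, successive calls make one full turn of the cycle. The call on edge $p\to q$ performs $a$, takes the role of that counter, and does not yet leave.
- For a decrement, one thread with that counter's role leaves.
- At the target control state, successive calls walk to $p$. Then $W$ performs $a$ and leaves. Finally a read enters and falsely answers $p$.

Suppose that all counters are zero at the end. In the execution given by fact 3, every update returns before the read is called. In a choice-free type, the number of updates determines the state. That state is $q$, so the history is not linearizable.

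Suppose instead that some counter thread $\kappa$ has not left. In the order of effects, put $W$ in the place of $\kappa$, and put $\kappa$ last, after the read. The read now sees $p$, and the schedule ends in $q$. By fact 2, the execution is linearizable.

The library therefore has a violation exactly when the target is reachable with all counters zero. Together with Theorem 3.2, this proves Ackermann-completeness. ∎
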